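\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cU}{{\cal U}}

\begin{document}

\title{Generic single-point singularity at the threshold\\ for supercritical elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the extremal solution of the forced scalar field equation
$$
-\Delta u+u=\lambda\,(a(x)f(u)+\mu)\quad\mbox{in}\quad\R^N,
$$
and of the Gelfand and MEMS problems in bounded domains, for an arbitrary convex superlinear nonlinearity $f$.
Beyond the Joseph--Lundgren exponent this solution can be singular along a submanifold of large dimension.
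We prove that, in every dimension and for every such $f$, it has at most one singular point
when the coefficient $a$ is generic in the H\"older space $C^\alpha$, $0\le\alpha\le\alpha_N$.
The bound is optimal: exactly one singular point can occur for an open set of coefficients.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $N\ge2$ and $p>1$. Ishige, Okabe and Sato \cite{IOS1} showed that the problem
\begin{equation}
\label{eq:1.1}
-\Delta u+u=u^p+\kappa\mu,\quad u>0\quad\mbox{in}\quad\R^N,\qquad u(x)\to0\quad\mbox{as}\quad|x|\to\infty,
\end{equation}
has a solvability threshold $\kappa^*$. They also showed that there is a unique solution at $\kappa=\kappa^*$,
with no singularities other than those forced by $\mu$, provided that $p<p_{JL}(N)$. Here
$$
p_{JL}(N):=\infty\quad\mbox{if}\quad N\le10,\qquad
p_{JL}(N):=1+\frac{4}{N-4-2\sqrt{N-1}}\quad\mbox{if}\quad N\ge11
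$$
is the exponent of Joseph and Lundgren \cite{JL}. See \cite{IOS2} for nonminimal solutions.
Beyond this exponent the threshold solution may develop singularities of its own, and one wants to know how many.
The same question arises for the Gelfand problem with a general convex nonlinearity,
whose singular extremal solutions are the subject of problems posed in \cite{Brezis, BV}.

We treat both at once. Consider
\begin{equation}
\tag{P}
\left\{
\begin{array}{ll}
\cL u=\lambda\,(a(x)f(u)+\mu) & \mbox{in}\quad\Omega,\vspace{3pt}\\
0<u<T & \mbox{in}\quad\Omega,\vspace{3pt}\\
u=0 & \mbox{on $\partial\Omega$, or at infinity},
\end{array}
\right.
\end{equation}
where $\lambda>0$, $T\in(0,\infty]$, $0\le\mu\in L^\infty(\Omega)$, and
\begin{itemize}
\item[(F)] $f\in C^1([0,T))$ is nondecreasing, convex and positive on $(0,T)$,
and both $f(t)$ and $f'(t)$ tend to $\infty$ as $t\to T$.
\end{itemize}
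We work in one of the following two settings.
\begin{itemize}
\item[(A)] $\Omega=\R^N$, $\cL=-\Delta+1$, $f(0)=f'(0)=0$, and $\mu\not\equiv0$ has compact support.
\item[(B)] $\Omega$ is a smooth bounded domain, $\cL=-\Delta$, and $f(0)>0$.
\end{itemize}
In case (A) with $f(t)=t^p$ and $a=1$, the function $\lambda^{1/(p-1)}u$ solves \eqref{eq:1.1} with $\kappa=\lambda^{p/(p-1)}$.
Case (B) contains the Gelfand problem ($T=\infty$) and the MEMS problem with permittivity profile $a$ ($T=1$, see \cite{GG}).
Our results can be summarized as follows.
\begin{itemize}
\item[(a)] For every $N$ and every $f$, the extremal solution has at most one singular point
for generic H\"older continuous $a$ (Theorem~\ref{Theorem:1.1}).
\item[(b)] For $p>p_{JL}(N)$, one singular point can persist under all small perturbations of $a$,
while special smooth coefficients can produce a whole singular submanifold (Theorem~\ref{Theorem:1.2}).
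\end{itemize}

Earlier work on the singular set deals mainly with case (B), $a=1$ and $\mu=0$.
For $T=\infty$ and $N\le9$ the singular set is empty. This is due to Crandall and Rabinowitz \cite{CR} for the model nonlinearities,
and to Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS} in general.
In higher dimensions, bounds on its Hausdorff dimension for power nonlinearities are given in \cite{DDF, Wang}.
For general $f$ no monotonicity formula is known, and the closest work is that of Figalli and Franceschini \cite{FF}.
They prove an $\epsilon$-regularity theorem and deduce that the singular set is ${\cal H}^{N-2}$-null,
under a mild growth condition if $T<\infty$.
Under further conditions on $f$ they bound its dimension by $N-2q_f$, with an explicit exponent $q_f$.
Singular extremal solutions, and the number of their singular points, in convex domains are studied in \cite{PTZ, Num}.
D\'avila and Dupaigne \cite{DD2} showed that, for $f(t)=e^t$ and $N\ge11$, the singularity in the ball survives small deformations of the domain.

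The dimension bounds above hold for every solution and grow linearly with $N$.
Assertion~(a) is of a different kind, in the spirit of generic regularity for minimal hypersurfaces \cite{Smale}
and free boundaries \cite{FRS}. We know of no earlier result that reduces the singular set to a point in all dimensions.

We now fix the terminology. Let $B(x,r)$ be the open ball with center $x$ and radius $r$, and let $B_r:=B(0,r)$.
For $\alpha\in[0,1)$ set
$$
X^\alpha:=\Big\{a\in C^\alpha(\overline\Omega)\,:\,\inf_\Omega a>0\Big\}.
$$
Here $C^\alpha(\overline\Omega)$ is the Banach space of bounded, uniformly $\alpha$-H\"older continuous functions
(bounded, uniformly continuous functions if $\alpha=0$).

\begin{definition}
\label{Definition:1.1}
Let $a\in X^0$.
\begin{itemize}
\item[{\rm(i)}] A regular solution {\rm(}supersolution{\rm)} of {\rm(P)} is a weak solution {\rm(}supersolution{\rm)}
$u\in H^1_0(\Omega)$ with $u\ge0$ and $\sup u<T$, which tends to $0$ at infinity in case {\rm(A)}.
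\item[{\rm(ii)}] We denote by $\lambda^*(a)$ the supremum of those $\lambda$ for which a regular solution exists,
and by $u_{\lambda,a}$ the minimal regular solution for $0<\lambda<\lambda^*(a)$.
The increasing limit $u_a^*:=\lim_{\lambda\uparrow\lambda^*(a)}u_{\lambda,a}$ is the extremal solution.
\item[{\rm(iii)}] The singular set is
$$
\Sigma(a):=\Big\{x\in\overline\Omega\,:\,\sup_{\Omega\cap B(x,r)}u_a^*=T\ \mbox{ for all }r>0\Big\}.
$$
\end{itemize}
\end{definition}
For every $a\in X^0$, the function $u_a^*$ is a weak solution in $H^1_0(\Omega)$ of (P) with $\lambda=\lambda^*(a)$
(see Remark~\ref{Remark:4.1}), and it is $C^1$ outside $\Sigma(a)$. Our main result is the following.

\begin{theorem}
\label{Theorem:1.1}
Let $N\ge2$. There is $\alpha_N\in(0,1)$, depending only on $N$, with the following property.
Assume {\rm(F)} and either {\rm(A)} or {\rm(B)}, and let $0\le\alpha\le\alpha_N$.
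Then $\Sigma(a)$ contains at most one point for every $a$ in a dense $G_\delta$ subset of $X^\alpha$.
\end{theorem}
In particular, let $p>1$ be arbitrary and let $a$ be generic. Then $-\Delta u+u=a(x)u^p+\kappa\mu$ has
a finite-energy solution at its threshold, and this solution is regular away from at most one point.

The second theorem shows that neither ``at most one'' nor ``generic'' can be improved.

\begin{theorem}
\label{Theorem:1.2}
Consider case {\rm(B)} with $\mu=0$ and $f(t)=(1+t)^p$.
\begin{itemize}
\item[{\rm(i)}] Let $N\ge11$, $p>p_{JL}(N)$ and $\Omega=B_1$.
If $a\in X^0$ and $\|a-1\|_\infty$ is small enough, then $\Sigma(a)$ consists of exactly one point.
\item[{\rm(ii)}] Let $S\subset\R^N$ be a closed connected smooth submanifold of codimension $n\ge11$,
let $p>p_{JL}(n)$, and let $\Omega$ be a sufficiently thin tubular neighborhood of $S$.
Then $\Sigma(a)=S$ for some positive $a\in C^\infty(\overline\Omega)$.
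\end{itemize}
\end{theorem}

\begin{remark}
\label{Remark:1.1}
{\rm(i)} Theorem~{\rm\ref{Theorem:1.1}} imposes no growth rate on $f$, no condition on $ff''/f'^2$,
and no convexity on $\Omega$. Boundary points are counted in $\Sigma(a)$.
\newline
{\rm(ii)} The exponent $\alpha_N$ given by the proof is small, and we do not obtain the theorem in the $C^\infty$ topology.
We perturb $a$ and not $\mu$, and $\mu$ is bounded, whereas {\rm\cite{IOS1}} allows certain measures.
The theorem gives no bound on $\Sigma(a)$ for a prescribed coefficient such as $a=1$.
\end{remark}

The proof of Theorem~\ref{Theorem:1.1} uses neither tangent cones nor a monotonicity formula. It has three ingredients.
First, the mere existence of a singular extremal solution forces
\begin{equation}
\label{eq:1.2}
\liminf_{t\to T}\frac{f(t-f(t)/f'(t))}{f(t)}>0
\end{equation}
(Proposition~\ref{Proposition:3.1}). This replaces the conditions of Crandall--Rabinowitz type that are usually assumed.
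Second, \eqref{eq:1.2} yields a comparison principle without boundary conditions:
a stable solution that is $L^2$-close to a strict supersolution in a ball lies below it in a smaller ball (Lemma~\ref{Lemma:4.3}).
The closeness required does not depend on the heights of the two functions.
Third, we let the perturbation of $a$ depend on the solution. We raise $a$ near one chosen singular point,
and we lower it elsewhere exactly where the new solution exceeds a fixed regular one.
A fixed point of this rule has no singularity away from the chosen point (Proposition~\ref{Proposition:5.1}).
All losses in these steps are polynomial, which is why the perturbation is small in a H\"older norm.

Section~2 collects standard facts on minimal solutions. Section~3 proves \eqref{eq:1.2},
and Section~4 derives the uniform estimates. Theorems~\ref{Theorem:1.1} and \ref{Theorem:1.2}
are proved in Sections~5 and 6, respectively.

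%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $\langle\xi,\eta\rangle:=\int_\Omega(\cL\xi)\eta$ be the inner product of $H^1_0(\Omega)$ associated with $\cL$,
and let $\|\cdot\|$ be its norm. Functions in $H^1_0(\Omega)$ are extended by zero. For $u=u_{\lambda,a}$ set
$$
Q_u(\xi,\eta):=\langle\xi,\eta\rangle-\lambda\int_\Omega af'(u)\xi\eta\,dx,\qquad Q_u(\xi):=Q_u(\xi,\xi).
$$
For $0\le s\le t<T$ set
\begin{equation}
\label{eq:2.1}
D(t,s):=f'(t)(t-s)-f(t)+f(s)=\int_s^t[f'(t)-f'(\tau)]\,d\tau\ge0.
\end{equation}
The next lemma is classical. See \cite{Dupaigne} for (B) and \cite[Section~4]{IOS1} for the power case of (A).

\begin{lemma}
\label{Lemma:2.1}
Let $a,b\in X^0$. Then $0<\lambda^*(a)<\infty$, and the following hold.
\begin{itemize}
\item[{\rm(i)}] If {\rm(P)} has a regular supersolution, then it has a minimal regular solution, which is positive
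and lies below the supersolution. In particular, $u_{\lambda,a}\le u_{\lambda',b}$ if $\lambda\le\lambda'$ and $\lambda a\le\lambda'b$.
\item[{\rm(ii)}] If $\delta\ge0$ and $a\le(1+\delta)b$, then $\lambda^*(b)\le(1+\delta)\lambda^*(a)$. Hence $\lambda^*$ is continuous on $X^0$.
\item[{\rm(iii)}] If $u=u_{\lambda,a}$ with $\lambda<\lambda^*(a)$, then $Q_u(\xi)>0$ for all $\xi\in H^1_0(\Omega)\setminus\{0\}$.
\item[{\rm(iv)}] The map $(\lambda,a)\mapsto u_{\lambda,a}\in L^\infty(\Omega)$ is continuous on $\{0<\lambda<\lambda^*(a)\}$.
\end{itemize}
\end{lemma}
{\bf Proof.}
Monotone iteration gives (i), and (i) implies (ii).
For small $\lambda$, the function $2\lambda(-\Delta+\frac12)^{-1}\mu$ is a supersolution in case (A),
and a small multiple of $(-\Delta)^{-1}1$ is one in case (B).

Let $\lambda<\lambda'<\lambda^*(a)$ and $w:=u_{\lambda',a}-u$. By convexity,
$\cL w-\lambda af'(u)w$ is nonnegative and not identically zero.
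If $f'(u)\not\equiv0$, we test this with the first eigenfunction of $\cL$ relative to the weight $\lambda af'(u)$,
which exists because $f'(u)$ vanishes at infinity in case (A). This gives (iii).
The finiteness of $\lambda^*(a)$ follows from (iii) and monotonicity in case (A).
In case (B) it follows by testing (P) with the first Dirichlet eigenfunction, since $f(t)\ge ct$ for some $c>0$.

By (iii) and the implicit function theorem, nearby data have nearby solutions $\tilde u$ with $Q_{\tilde u}>0$.
For any other solution $v$ with the same data, convexity gives $Q_{\tilde u}((\tilde u-v)_+)\le0$, so $\tilde u\le v$.
Thus $\tilde u$ is minimal, and (iv) follows.
$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A restriction on the nonlinearity}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Set $P(t):=f(t)/f'(t)$. Since $tf'(t)-f(t)=D(t,0)-f(0)\to\infty$ as $t\to T$, we have $P(t)\le t$ for $t$ near $T$.

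\begin{proposition}
\label{Proposition:3.1}
There is $\gamma=\gamma(N)\in(0,1/4)$ with the following property.
If $\sup u_a^*=T$ for some $a\in X^0$, then there is $t_0<T$ such that
\begin{equation}
\label{eq:3.1}
f(t-P(t))\ge\gamma f(t)\quad\mbox{for}\quad t_0\le t<T.
\end{equation}
\end{proposition}
{\bf Proof.}
In this proof $C$ and $c$ depend only on $N$.
We shall choose $R\ge2$ large, then $\gamma$ small, both depending only on $N$, and finally $t$ close to $T$.
Suppose that \eqref{eq:3.1} fails at $t$.

By Lemma~\ref{Lemma:2.1}~(iv), there is $\lambda\in(\lambda^*(a)/2,\lambda^*(a))$ such that $u=u_{\lambda,a}$ has maximum $t$, say at $x_1$.
Set $\Lambda:=\lambda a(x_1)f'(t)$ and $\Omega':=\sqrt\Lambda\,(\Omega-x_1)$. With $x=x_1+y/\sqrt\Lambda$, define
$$
U(y):=1+\frac{u(x)-t}{P(t)},\qquad\omega(y):=\frac{a(x)}{a(x_1)},\qquad g(s):=\frac{f(t+(s-1)P(t))}{f(t)}.
$$
Note that $\Lambda\to\infty$ as $t\to T$. For $t$ close to $T$ we therefore have $1/2\le\omega\le2$ in $\Omega'\cap B_R$, and
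$$
-\Delta U\le\omega g(U)+\gamma,\qquad U\le U(0)=1 .
$$
By Lemma~\ref{Lemma:2.1}~(iii), the form
$$
\tilde Q(\xi):=\int\big(|\nabla\xi|^2+\Lambda^{-1}\xi^2-W\xi^2\big)\,dy,\qquad W:=\omega g'(U),
$$
is nonnegative on $H^1_0(\Omega')$.

The function $g$ is convex, $g(1)=g'(1)=1$ and $g(0)<\gamma$. Hence $s\le g(s)\le s+\gamma$ on $[0,1]$, and
$$
\tfrac12\le g'(s)\le1,\qquad g(s)\le3\gamma+g'(s)(s-2\gamma)\qquad\mbox{for}\quad2\gamma\le s\le1.
$$
Let $z:=(U-2\gamma)_+$. Since $P(t)\le t$, this function has compact support in $\Omega'$. In $B_R$ we have
\begin{equation}
\label{eq:3.2}
-\Delta z\le Wz+7\gamma,\qquad\tfrac14\le W\le2\quad\mbox{on}\quad\{z>0\}.
\end{equation}
Set $\eta:=(1-|y|/R)_+^N$ and $\zeta:=z\eta$. We estimate $\tilde Q(\zeta)$ from above and from below.

\smallskip
\noindent{\it Upper bound.}
Since $0\le z\le1$, $z(0)\ge1/2$ and $-\Delta z\le4$, the mean value inequality gives $\|\zeta\|_2\ge c$.
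By H\"older's inequality,
$$
\int z^2|\nabla\eta|^2\le CR^{-2}\Big(\int\zeta^2\Big)^{1-1/N}|B_R|^{1/N}\le CR^{-1}\|\zeta\|_2^2.
$$
Testing \eqref{eq:3.2} with $z\eta^2$, we obtain
\begin{equation}
\label{eq:3.3}
\tilde Q(\zeta)\le(CR^{-1}+\Lambda^{-1}+C\gamma R^N)\|\zeta\|_2^2.
\end{equation}
We may assume that the factor in parentheses is at most $1$. Then $\|\nabla\zeta\|_2^2\le3\|\zeta\|_2^2$.

\smallskip
\noindent{\it Lower bound.}
Choose $K$ so that the first Dirichlet eigenvalue of $B_K$ is $1/16$.
Let $\phi\ge0$ be the eigenfunction with $\max\phi=1$, extended by zero, so that $-\Delta\phi\le\phi/16$ in $\R^N$. Set
$$
E:=\{y\,:\,B(y,K)\subset\Omega'\},\qquad h:={\bf1}_E\,(\zeta*\phi),\qquad\xi:=h*\phi.
$$
Then $0\le\xi\in H^1_0(\Omega')$, $-\Delta\xi\le\xi/16$, $\int\zeta\xi=\|h\|_2^2$ and $\|\xi\|_{H^1}\le C\|h\|_2$.
By \eqref{eq:3.2},
$$
\tilde Q(\zeta,\xi)\le\Big(\frac1{16}+\frac1\Lambda-\frac14\Big)\|h\|_2^2\le-\frac18\|h\|_2^2.
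$$
The Cauchy--Schwarz inequality for $\tilde Q$ now gives
\begin{equation}
\label{eq:3.4}
\|h\|_2^2\le C\tilde Q(\zeta).
\end{equation}

It remains to bound $\zeta$ by $h$. Let $0<r<K/10$, let $d$ be the distance to $\R^N\setminus\Omega'$,
and tile $\R^N$ by cubes of diameter $r$. Since $\Lambda$ is large, $\Omega'$ satisfies the interior ball condition with radius $2K$, and
$$
\int_{\{d<5r\}}\zeta^2\le Cr^2\|\nabla\zeta\|_2^2 .
$$
Suppose that a cube $I$ contains a point $x$ with $d(x)\ge5r$.
Then there is $y_I$ with $B(y_I,K+r)\subset\Omega'$ and $|x-y_I|\le K-4r$.
For $y\in B(y_I,r)$ we have $y\in E$ and $I\subset\overline{B(y,K-2r)}$, so $h(y)\ge c(r)\int_I\zeta$.
Poincar\'e's inequality yields
$$
\int_I\zeta^2\le Cr^2\int_I|\nabla\zeta|^2+C(r)\int_{B(x,K)}h^2.
$$
Summing over the cubes, we get $\|\zeta\|_2^2\le Cr^2\|\nabla\zeta\|_2^2+C(r)\|h\|_2^2$.
We fix $r=r(N)$ small and use $\|\nabla\zeta\|_2^2\le3\|\zeta\|_2^2$ and \eqref{eq:3.4}. This gives $\|\zeta\|_2^2\le C\tilde Q(\zeta)$,
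which contradicts \eqref{eq:3.3} for our choice of $R$, $\gamma$ and $t$.
$\Box$
\vspace{5pt}

From here to the end of the proof of Proposition~\ref{Proposition:5.1}, we fix $a\in X^0$ with $\sup u_a^*=T$
and write $\lambda^*:=\lambda^*(a)$. The constants $C$ and $c$ may depend on $N$, $\Omega$, $f$, $\mu$ and $a$,
and so may the meaning of ``small''. {\it The exponents $k\ge1$ depend only on $N$} and may change from line to line. Set
$$
B:=1+2\|\mu/a\|_\infty,\qquad Z(t):=\int_t^T\frac{d\tau}{f(\tau)+B}.
$$

\begin{lemma}
\label{Lemma:3.1}
{\rm(i)} For $0\le s\le t<T$,
\begin{equation}
\label{eq:3.5}
\gamma f'(t)(t-s)\le D(t,s)+f(s)+C(t-s),
\end{equation}
and the last term can be omitted if $t\ge t_0$.
\newline
{\rm(ii)} $Z(0)<\infty$. For small $\rho>0$, the level $M(\rho):=Z^{-1}(\rho)$ satisfies
\begin{equation}
\label{eq:3.6}
f(M(\rho))+f'(M(\rho))\le\rho^{-k},\qquad M(\rho/2)\ge M(\rho)+\rho/2.
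\end{equation}
\end{lemma}
{\bf Proof.}
Inequality \eqref{eq:3.5} is trivial for $t\le t_0$. Let $t\ge t_0$ and $P=P(t)$.
If $t-s\le P$, then $f(s)\ge\gamma f(t)\ge\gamma f'(t)(t-s)$.
If $t-s\ge P$, we use that $D(t,s)/(t-s)$ is nonincreasing in $s$, by \eqref{eq:2.1}. This gives
$$
\frac{D(t,s)}{t-s}\ge\frac{D(t,t-P)}{P}=\frac{f(t-P)}{P}\ge\gamma f'(t),
$$
and (i) follows.

If $T<\infty$, then $Z(t)\le T/(f(t)+B)$.
If $T=\infty$, then (i) with $s=0$ gives $(1-\gamma)tf'(t)\ge f(t)-2f(0)$ for $t\ge t_0$.
So $f(t)/t^{1+\gamma}$ is nondecreasing for large $t$, and $Z(t)\le t/(\gamma f(t))\le Cf(t)^{-\gamma/(1+\gamma)}$.
In both cases $Z(0)<\infty$ and $f(M(\rho))\le\rho^{-k}$.
The second inequality in \eqref{eq:3.6} holds because $|Z'|\le1$.
By convexity, $f'(M(\rho))\le2f(M(\rho/2))/\rho$, which completes the proof.
$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniform estimates of minimal solutions}
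%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Define
$$
\cU:=\{u_{\lambda,b}\,:\,b\in X^0,\ a/2\le b\le2a,\ \lambda^*/2\le\lambda<\lambda^*(b)\}.
$$
For these data $\lambda\le2\lambda^*$, so $\lambda$ and $b$ lie between positive constants.

\begin{lemma}
\label{Lemma:4.1}
$\|u\|\le C$ for all $u\in\cU$.
\end{lemma}
{\bf Proof.}
Let $u=u_{\lambda,b}$. We combine $\|u\|^2=\lambda\int(bf(u)+\mu)u$ with $Q_u(u)\ge0$ to get
\begin{equation}
\label{eq:4.1}
\int bD(u,0)\,u\le\int(bf(0)+\mu)\,u.
\end{equation}
Since $f(t)\le f(0)+tf'(t)$, Lemma~\ref{Lemma:3.1}~(i) gives
\begin{equation}
\label{eq:4.2}
f(t)\le CD(t,0)+C .
\end{equation}
In case (B) it follows that $\|u\|^2\le C\int u\le C\|u\|$.
In case (A), $f(t)=o(t)$ as $t\to0$, and $D(t,0)$ is nondecreasing and positive for $t>0$.
Hence \eqref{eq:4.2} improves to $\lambda bf(t)\le CD(t,0)+t/2$.
Then \eqref{eq:4.1} gives $\|u\|^2\le\frac12\|u\|_2^2+C\int\mu u$, and the lemma follows.
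$\Box$

\begin{remark}
\label{Remark:4.1}
If instead $\sup u_a^*<T$, then \eqref{eq:4.2} is trivial on the range of $u_a^*$.
So for every $a\in X^0$ the solutions $u_{\lambda,a}$ stay bounded in $H^1_0(\Omega)$ as $\lambda\uparrow\lambda^*(a)$.
By monotone convergence, $u_a^*$ is a weak solution in $H^1_0(\Omega)$.
\end{remark}

The next lemma uses the concave truncation of Brezis, Cazenave, Martel and Ramiandrisoa \cite{BCMR}.

\begin{lemma}
\label{Lemma:4.2}
Let $\delta>0$ be small, and let $u=u_{\lambda,b}\in\cU$ with $(1+\delta)\lambda\le\lambda^*(b)$. Then
$u\le M(\delta^2)$ and $\|\nabla u\|_\infty\le\delta^{-k}$.
\end{lemma}
{\bf Proof.}
Let $\lambda':=(1+\delta/2)\lambda$, $u':=u_{\lambda',b}$ and $\vartheta:=\lambda/\lambda'$. Define $\Phi$ by
\begin{equation}
\label{eq:4.3}
Z(\Phi(t))=\vartheta Z(t)+(1-\vartheta)Z(0).
\end{equation}
Then $\Phi(0)=0$, $\Phi(t)\le t$, and
$$
\Phi'=\vartheta\,\frac{f(\Phi)+B}{f+B},\qquad\Phi''=\Phi'\,\frac{\vartheta f'(\Phi)-f'}{f+B}\le0.
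$$
In particular $\Phi(t)\ge t\Phi'(t)$. Since $bB\ge\mu$, the quotient $(b\tau+\mu)/(\tau+B)$ is nondecreasing in $\tau\ge0$. Therefore
$$
\cL\Phi(u')\ge\Phi'(u')\,\cL u'\ge\lambda\,(bf(\Phi(u'))+\mu).
$$
By Lemma~\ref{Lemma:2.1}~(i), $u\le\Phi(u')$. Hence $Z(u)\ge(1-\vartheta)Z(0)\ge\delta^2$.
The gradient bound follows from \eqref{eq:3.6} and $\|\nabla u\|_\infty\le C\|\cL u\|_\infty$.
$\Box$
\vspace{5pt}

We come to the local comparison principle. As in the obstacle problem, a strict inequality acts as an absorption
and forces a small nonnegative function to vanish. Inequality \eqref{eq:3.5} lets this absorption control the potential $f'(u)$,
however large the potential is.

\begin{lemma}
\label{Lemma:4.3}
There is $k$ with the following property.
Let $\sigma>0$ be small, $\sigma\le r\le1$, $x\in\overline\Omega$ and $u=u_{\lambda,b}\in\cU$.
Let $v\in H^2(\Omega\cap B(x,2r))$ satisfy $v\ge0$, $\sup v<T$ and
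\begin{equation}
\label{eq:4.4}
\cL v\ge\lambda\,(bf(v)+\mu)+\sigma(1+f(v))\quad\mbox{a.e. in}\quad\{u>v\}\cap B(x,2r).
\end{equation}
If $\|(u-v)_+\|_{L^2(\Omega\cap B(x,2r))}\le\sigma^k$, then $u\le v$ in $\Omega\cap B(x,r)$.
\end{lemma}
{\bf Proof.}
Let $w:=(u-v)_+$, which vanishes on $\partial\Omega$. On $\{w>0\}$ we have
$$
\cL(u-v)\le\lambda bf'(u)w-\lambda bD(u,v)-\sigma(1+f(v)).
$$
Let $\eta$ be a cutoff function supported in $B(x,2r)$, with $0\le\eta\le1$. Testing with $w\eta^2$ gives
$$
Q_u(w\eta)+\int\big[\lambda bD(u,v)+\sigma(1+f(v))\big]w\eta^2\le\int w^2|\nabla\eta|^2.
$$
All terms on the left are nonnegative. By \eqref{eq:3.5},
$$
\int f'(u)w^2\eta^2\le C\int[D(u,v)+f(v)]w\eta^2+C\int w^2\eta^2.
$$
Combining the last two inequalities, we obtain
\begin{equation}
\label{eq:4.5}
\int|\nabla(w\eta)|^2+\int w\eta^2\le\frac C\sigma\int w^2(|\nabla\eta|^2+\eta^2).
\end{equation}

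We now run De Giorgi's iteration. Set $r_j:=(1+2^{-j})r$ and $Y_j:=\int_{B(x,r_j)}w^2$.
Take $\eta$ supported in $B(x,r_j)$, with $\eta=1$ in $B(x,r_{j+1})$ and $|\nabla\eta|\le C2^j/r$.
By \eqref{eq:4.5}, the function $\xi:=w\eta^2$ satisfies
$$
\|\nabla\xi\|_2^2+\|\xi\|_1\le C4^j\sigma^{-3}Y_j.
$$
Nash's inequality $\|\xi\|_2^2\le C\|\nabla\xi\|_2^{2N/(N+2)}\|\xi\|_1^{4/(N+2)}$ then yields
$$
Y_{j+1}\le C(4^j\sigma^{-3}Y_j)^{1+2/(N+2)}.
$$
Hence $Y_j\to0$ if $Y_0\le\sigma^{2k}$ with $k=k(N)$ large. This means that $w=0$ in $B(x,r)$.
$\Box$

\begin{lemma}
\label{Lemma:4.4}
There is $k$ with the following property.
Let $\rho>0$ be small, and let $M\ge0$ satisfy $M+\rho<T$ and $f(M+\rho)\le1/\rho$.
If $u\in\cU$, $x\in\overline\Omega$ and $\|(u-M)_+\|_{L^2(\Omega\cap B(x,\rho))}\le\rho^k$, then $u(x)\le M+\rho$.
\end{lemma}
{\bf Proof.}
Apply Lemma~\ref{Lemma:4.3} with $\sigma=r=\rho^2$ and $v(y):=M+\rho\,(1-|y-x|^2/(4r^2))$.
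In $B(x,2r)$ we have $M\le v\le M+\rho$ and $\cL v\ge\rho^{-3}$, so \eqref{eq:4.4} holds.
$\Box$
\vspace{5pt}

Next we compare solutions with different data. Let $u_i=u_{\lambda_i,b_i}\in\cU$ $(i=1,2)$ and $\delta\ge0$ satisfy
\begin{equation}
\label{eq:4.6}
\lambda_1\le(1+\delta)\lambda_2,\qquad\lambda_1b_1\le(1+\delta)\lambda_2b_2,
\end{equation}
and set $w:=(u_1-u_2)_+$. Testing the two equations with $w$, we get
$$
\|w\|^2\le\lambda_1\int b_1[f(u_1)-f(u_2)]w+\delta\langle u_2,w\rangle.
$$
By Lemma~\ref{Lemma:4.1} it follows that
\begin{equation}
\label{eq:4.7}
Q_{u_1}(w)+\lambda_1\int b_1D(u_1,u_2)\,w\le C\delta.
\end{equation}
For $\epsilon_0\in(0,1/10)$ set
$$
\cU_0:=\{u_{\lambda,b}\in\cU\,:\,|b/a-1|\le\epsilon_0,\ \lambda\ge(1-2\epsilon_0)\lambda^*\},\qquad
\underline u:=u_{(1-3\epsilon_0)\lambda^*,\,a}.
$$
By Lemma~\ref{Lemma:2.1}~(i), $u\ge\underline u$ for all $u\in\cU_0$.

\begin{lemma}
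\label{Lemma:4.5}
One can fix $\epsilon_0$, $R_0\ge1$ and $M_0<T$ so that the following hold.
\begin{itemize}
\item[{\rm(i)}] In case {\rm(A)}, $u\le M_0$ outside $B_{R_0}$ for all $u\in\cU_0$. In case {\rm(B)}, $\overline\Omega\subset B_{R_0}$.
\item[{\rm(ii)}] If $u_1,u_2\in\cU_0$ satisfy \eqref{eq:4.6} with $\delta\le1$, then
$$
\|(u_1-u_2)_+\|_{L^2(\Omega\cap B_{R_0+2})}\le C\delta^{1/k}.
$$
\end{itemize}
\end{lemma}
{\bf Proof.}
We prove (i) in case (A). Fix $0<\tau'<\tau<T/2$ with $f'(\tau')<f'(\tau)$, which is possible because $f'(0)=0<f'(\tau)$.
Given $\epsilon_0$, choose $R_0$ so that $\underline u\le\tau'/2$ outside $B_{R_0-1}$.
Let $u\in\cU_0$. At points outside $B_{R_0-1}$ where $u>\tau$, \eqref{eq:2.1} gives $D(u,\underline u)\ge c$.
We use \eqref{eq:4.7} with $(u_1,u_2)=(u,\underline u)$ and $\delta=C\epsilon_0$, and interpolate with the bound of Lemma~\ref{Lemma:4.1}. This gives
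$$
\|(u-\tau)_+\|_{L^2(B(x,1))}\le C\epsilon_0^{1/k}\quad\mbox{for}\quad|x|\ge R_0,
$$
with $C$ independent of $\epsilon_0$. If $\epsilon_0$ is small, Lemma~\ref{Lemma:4.4} yields $u(x)\le M_0:=2\tau$.

We prove (ii). Since $\sup u_a^*=T$, we may take $\epsilon_0$ so small that $f'(\max\underline u)>f'(0)$.
Choose $0<t_1<t_2<\max\underline u$ with $f'(t_1)<f'(t_2)$.
There is a smooth bounded domain $K$, with $\overline K\subset\Omega$, such that
$$
|K\cap\{u\le t_1/2\}|\ge c,\qquad|K\cap\{u\ge t_2\}|\ge c\qquad\mbox{for all}\quad u\in\cU_0.
$$
Indeed, the second bound follows from $u\ge\underline u$, and the first from Lemma~\ref{Lemma:4.1}.
In case (A) we take a large ball. In case (B) we take $K=\{d>r\}$ with $d:={\rm dist}(\cdot,\partial\Omega)$ and $r$ small,
and note that $|\{d<2r,\ u>t_1/2\}|\le Cr^2$ by Hardy's inequality.
Applying the $L^1$-Poincar\'e inequality in $K$ to $\min\{(u-s)_+,h\}$, and then Lemma~\ref{Lemma:4.1}, we obtain
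\begin{equation}
\label{eq:4.8}
|K\cap\{s<u<s+h\}|\ge ch^2\quad\mbox{if}\quad t_1/2\le s<s+h\le t_2.
\end{equation}

Let $w:=(u_1-u_2)_+$, and let $q\in H^1_0(\Omega)$ solve $\cL q=\lambda_1b_1f'(u_1)w\ge0$. Then
$$
\|w-q\|^2=Q_{u_1}(w,w-q)\le Q_{u_1}(w)^{1/2}\|w-q\|,
$$
so $\|w-q\|\le C\delta^{1/2}$ by \eqref{eq:4.7}. The Green function $G$ of $\cL$ satisfies
$$
\int_{\Omega\cap B_{R_0+2}}G(x,y)\,dx\le CG(x',y)\quad\mbox{for}\quad x'\in K,\ y\in\Omega.
$$
This follows from Hopf's lemma in case (B), and from the behavior of $G$ at infinity in case (A). Hence
$$
m:=\|q\|_{L^1(\Omega\cap B_{R_0+2})}\le C\inf_Kq.
$$
We may assume $m>0$, and we know that $m\le C$. So we can choose $h=(t_2-t_1)/n$, with $n$ a positive integer, such that
$$
cm\le h\le\tfrac14\min\Big\{t_1,\ \inf_Kq\Big\}.
$$
One of the $n$ subintervals $[\tau,\tau+h]$ of $[t_1,t_2]$ satisfies $f'(\tau+h)-f'(\tau)\ge ch$.
By \eqref{eq:4.8}, the set $S:=K\cap\{\tau-2h<u_2<\tau-h\}$ has measure at least $ch^2$.
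At points of $S$ where $w\ge3h$ we have $u_1\ge\tau+h$, so \eqref{eq:2.1} gives $D(u_1,u_2)\ge ch^2$.
On the other hand, $q\ge4h$ on $K$, so
$$
|K\cap\{w<3h\}|\le C\delta/h^2.
$$
If this last set has measure at least $|S|/2$, then $h^4\le C\delta$. Otherwise \eqref{eq:4.7} gives $h^5\le C\delta$.
In both cases $m\le C\delta^{1/5}$, and therefore $\|w\|_{L^1(\Omega\cap B_{R_0+2})}\le C\delta^{1/5}$.
Interpolation with $\|w\|\le C$ proves (ii).
$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Theorem:1.1}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The following proposition removes all singular points outside a small ball around any chosen one.

\begin{proposition}
\label{Proposition:5.1}
There is $k_*=k_*(N)$ with the following property. Let $a\in X^0$, $x_0\in\Sigma(a)$ and $0<R<1$.
For every sufficiently small $\epsilon>0$ there is a Lipschitz function $\psi$ on $\overline\Omega$, with
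\begin{equation}
\label{eq:5.1}
\|\psi\|_\infty\le\epsilon,\qquad{\rm Lip}\,\psi\le\epsilon^{-k_*},
\end{equation}
such that $\Sigma(b')\subset\overline{B(x_0,4R)}$ for all $b'$ in an $X^0$-neighborhood of $(1+\psi)a$.
\end{proposition}
{\bf Proof.}
Since $\sup u_a^*=T$, the results of Sections~3 and 4 apply. By Lemma~\ref{Lemma:4.5}~(i), $|x_0|\le R_0$.
By (F), and since $\underline u>0$ in case (A) and $f(0)>0$ in case (B),
\begin{equation}
\label{eq:5.2}
f(u)\ge c\quad\mbox{in}\quad\Omega\cap B_{R_0+2}\quad\mbox{for all}\quad u\in\cU_0.
\end{equation}
Set
$$
s:=\epsilon^{k_1},\qquad\lambda:=(1-\epsilon^{k_2})\lambda^*,\qquad\theta:=\epsilon^{k_3},\qquad\delta:=\epsilon^{k_4}.
$$
The exponents $1<k_1<k_2<k_3<k_4$ depend only on $N$. They are chosen in this order, each one large compared with the previous ones.
How small $\epsilon$ must be may also depend on $R$.

Let $v:=u_{\lambda,a}$ and $\rho:=\epsilon^{2k_2}$. By Lemma~\ref{Lemma:4.2}, $v\le M(\rho)$.
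By \eqref{eq:3.6} and \eqref{eq:5.2}, we can take $k_3$ so large that
\begin{equation}
\label{eq:5.3}
v+\theta\le M(\rho/2),\qquad f(v)\ge\Big(1-\frac\epsilon2\Big)f(v+\theta)\quad\mbox{in}\quad\Omega\cap B_{R_0+2}.
\end{equation}
Fix Lipschitz functions $\chi_1,\chi_2:\R^N\to[0,1]$ such that
\begin{itemize}
\item $\chi_1=1$ in $B(x_0,R)$, and $\chi_1=0$ outside $B(x_0,2R)$;
\item $\chi_2=1$ in $B_{R_0+2}\setminus B(x_0,2R)$, and $\chi_2=0$ in $B(x_0,R)$ and outside $B_{R_0+3}$.
\end{itemize}

\noindent{\it Step 1: the choice of $\psi$.}
Let ${\cal C}$ be the closed convex set of those $\psi\in C^0(\overline\Omega)$ that satisfy $|\psi|\le\epsilon$ and vanish outside $B_{R_0+3}$.
For $\psi\in{\cal C}$ set
$$
b:=(1+\psi)a,\qquad\tilde\lambda:=\min\Big\{\lambda,\ \frac{\lambda^*(b)}{1+\delta}\Big\},\qquad\tilde u:=u_{\tilde\lambda,b},
$$
and define
$$
\Psi(\psi):=s\chi_1-\epsilon\chi_2\min\Big\{1,\ \frac{(\tilde u-v)_+}{\theta}\Big\}.
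$$
By Lemma~\ref{Lemma:2.1}, $\tilde u\in\cU_0$ and $\Psi:{\cal C}\to{\cal C}$ is continuous.
Lemma~\ref{Lemma:4.2} bounds $\nabla\tilde u$ and $\nabla v$, and so ${\rm Lip}\,\Psi(\psi)\le\epsilon^{-k_*}$ with $k_*=k_*(N)$.
By Schauder's theorem $\Psi$ has a fixed point $\psi$, which satisfies \eqref{eq:5.1}.
From now on $b$, $\tilde\lambda$ and $\tilde u$ refer to this fixed point.

\smallskip
\noindent{\it Step 2: we have $\tilde\lambda<\lambda$, and hence $\lambda^*(b)=(1+\delta)\tilde\lambda$.}
Suppose that $\tilde\lambda=\lambda$. On $\{\tilde u<v\}$ we have $\psi\ge0$, so $w:=(v-\tilde u)_+$ satisfies
$$
\|w\|^2\le\lambda\int a\,[f(v)-f(\tilde u)]\,w\le\lambda\int af'(v)w^2.
$$
By Lemma~\ref{Lemma:2.1}~(iii), $w=0$. Thus $\tilde u\ge v$.

Let $\lambda<\lambda'<\lambda^*$. In $\Omega\cap B(x_0,R)$ we have $b=(1+s)a$. If $k_2\ge2k_1$, then \eqref{eq:5.2} gives
$$
\cL\tilde u-\lambda'(af(\tilde u)+\mu)\ge(\lambda s-\lambda^*\epsilon^{k_2})\,af(\tilde u)-\lambda^*\epsilon^{k_2}\mu\ge s^2(1+f(\tilde u))
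$$
in this set. Moreover, by $\tilde u\ge v$ and Lemma~\ref{Lemma:4.5}~(ii),
$$
\|(u_{\lambda',a}-\tilde u)_+\|_{L^2(\Omega\cap B(x_0,R))}\le\|u_{\lambda',a}-v\|_{L^2(\Omega\cap B(x_0,R))}\le C\epsilon^{k_2/k}.
$$
If $k_2$ is large compared with $k_1$, we can apply Lemma~\ref{Lemma:4.3} with $\sigma=s^2$ and $r=R/2$.
It gives $u_{\lambda',a}\le\tilde u$ in $\Omega\cap B(x_0,R/2)$.
Letting $\lambda'\uparrow\lambda^*$, we find $u_a^*\le\sup\tilde u<T$ near $x_0$. This contradicts $x_0\in\Sigma(a)$.

\smallskip
\noindent{\it Step 3: we have}
\begin{equation}
\label{eq:5.4}
\tilde u\le v+\theta\le M(\rho/2)\quad\mbox{in}\quad(\Omega\cap B_{R_0+1})\setminus B(x_0,3R).
\end{equation}
Let $x$ be a point of this set. Then $\chi_1=0$ and $\chi_2=1$ in $B(x,R)$.
Hence $b=(1-\epsilon)a$ in $\{\tilde u>v+\theta\}\cap B(x,R)$. There, by \eqref{eq:5.2} and \eqref{eq:5.3},
\begin{align*}
\cL(v+\theta)\ge\tilde\lambda\,(af(v)+\mu)
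&\ge\tilde\lambda\,(bf(v+\theta)+\mu)+\frac\epsilon2\,\tilde\lambda\,af(v+\theta)\\
&\ge\tilde\lambda\,(bf(v+\theta)+\mu)+\epsilon^2(1+f(v+\theta)).
\end{align*}
Since $\tilde\lambda\le\lambda$ and $b\le(1+s)a$, Lemma~\ref{Lemma:4.5}~(ii) gives
$$
\|(\tilde u-v)_+\|_{L^2(\Omega\cap B(x,R))}\le C\epsilon^{k_1/k}.
$$
If $k_1$ is large, Lemma~\ref{Lemma:4.3} with $\sigma=\epsilon^2$ and $r=R/2$ yields \eqref{eq:5.4}.
This requirement on $k_1$ does not involve $k_2$, $k_3$ or $k_4$.

\smallskip
\noindent{\it Step 4: conclusion.}
Let $b'\in X^0$ satisfy $|b'/b-1|\le\delta$, and let $u':=u_{\lambda',b'}$ with $\lambda'<\lambda^*(b')$ close to $\lambda^*(b')$.
Then $u'\in\cU_0$. By Step~2 and Lemma~\ref{Lemma:2.1}~(ii), $\lambda'\le(1+C\delta)\tilde\lambda$.
So Lemma~\ref{Lemma:4.5}~(ii) gives
$$
\|(u'-\tilde u)_+\|_{L^2(\Omega\cap B_{R_0+2})}\le C\epsilon^{k_4/k}.
$$
Let $x\in(\Omega\cap B_{R_0})\setminus B(x_0,4R)$. By \eqref{eq:5.4},
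$$
\|(u'-M(\rho/2))_+\|_{L^2(\Omega\cap B(x,R))}\le C\epsilon^{k_4/k}.
$$
By \eqref{eq:3.6} there is $\rho'=\rho^k$ with $M(\rho/2)+\rho'\le M(\rho/4)$ and $f(M(\rho/4))\le1/\rho'$.
If $k_4$ is large, Lemma~\ref{Lemma:4.4}, applied with $\rho'$, gives $u'(x)\le M(\rho/4)$.
Outside $B_{R_0}$ we have $u'\le M_0$. Letting $\lambda'\uparrow\lambda^*(b')$, we conclude that
$$
u_{b'}^*\le\max\{M(\rho/4),M_0\}<T\quad\mbox{in}\quad\Omega\setminus B(x_0,4R).
$$
This proves the proposition.
$\Box$
\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{Theorem:1.1}.}
Set $\alpha_N:=1/(2k_*+2)$ and let $0\le\alpha\le\alpha_N$. By interpolation, \eqref{eq:5.1} implies
\begin{equation}
\label{eq:5.5}
\|\psi\|_{C^\alpha}\le C\epsilon^{1-\alpha(1+k_*)}\le C\epsilon^{1/2}.
\end{equation}
For $n=1,2,\dots$, let ${\cal G}_n$ be the interior in $X^\alpha$ of the set
$\{a\in X^\alpha:{\rm diam}\,\Sigma(a)\le1/n\}$, where ${\rm diam}\,\emptyset:=0$.
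We claim that ${\cal G}_n$ is dense.

Let $O\subset X^\alpha$ be open and nonempty. If $\Sigma(a)=\emptyset$ for all $a\in O$, then $O\subset{\cal G}_n$.
Otherwise take $a\in O$ and $x_0\in\Sigma(a)$, and apply Proposition~\ref{Proposition:5.1} with $R=1/(8n)$.
Then $(1+\psi)a\in{\cal G}_n$, and by \eqref{eq:5.5} we have $(1+\psi)a\in O$ for small $\epsilon$. This proves the claim.

Since $X^\alpha$ is open in a Banach space, Baire's theorem shows that $\bigcap_n{\cal G}_n$ is a dense $G_\delta$ subset of $X^\alpha$.
For $a$ in this set, $\Sigma(a)$ has diameter zero.
$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{Theorem:1.2}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
In this section we are in case (B), with $\mu=0$ and $f(t)=(1+t)^p$. Set $m:=2/(p-1)$.
For $n\ge11$, the condition $p>p_{JL}(n)$ means that $m<(n-4)/2-\sqrt{n-1}$. It implies
\begin{equation}
\label{eq:6.1}
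pm(n-2-m)=(m+2)(n-2-m)<\frac{(n-2)^2}{4}.
\end{equation}
We use the following form of a criterion of Brezis and V\'azquez \cite{BV}.

\begin{lemma}
\label{Lemma:6.1}
Let $a\in X^0$, and let $0\le u\in H^1_0(\Omega)$ be an unbounded weak solution of $-\Delta u=\lambda af(u)$.
Assume that, for some $\sigma>0$,
$$
\lambda\int af'(u)\xi^2\le(1-\sigma)\|\xi\|^2\quad\mbox{for all}\quad\xi\in H^1_0(\Omega).
$$
Then $\lambda=\lambda^*(a)$ and $u=u_a^*$.
\end{lemma}
{\bf Proof.}
Suppose that $u'$ is a regular solution with parameter $\lambda'\ge\lambda$.
Testing with $(u-u')_+$ gives $u\le u'$, which is impossible. So $\lambda^*(a)\le\lambda$.
For $\lambda'<\lambda$, define $\Phi$ by \eqref{eq:4.3} with $\vartheta=\lambda'/\lambda$.
Then $\Phi(u)\le u$ is a regular supersolution with parameter $\lambda'$.
Hence $\lambda^*(a)=\lambda$ and $u_{\lambda',a}\le u$.
Finally, testing with $u-u_{\lambda',a}$ gives $\sigma\|u-u_{\lambda',a}\|^2\le C(\lambda-\lambda')$, so $u=u_a^*$.
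$\Box$
\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{Theorem:1.2}~(i).}
As in \cite{DD2}, we treat the singular point and $\lambda$ as unknowns. Set
$$
\beta:=m(N-2-m),\qquad\nu:=N-2-2m>2,\qquad W_0(z):=|z|^{-m},
$$
so that $-\Delta W_0=\beta W_0^p$. Fix $\zeta\in C_{\rm c}^\infty(B_1)$ with $\zeta=1$ in $B_{1/2}$.
For small $y\in\R^N$ let $\Theta_y(z):=z+\zeta(z)y$, and let $\Delta_y$ be the pullback of $\Delta$ by this diffeomorphism of $B_1$.
Note that $\Delta_y=\Delta$ in $B_{1/2}$. We look for a solution with $1+u\circ\Theta_y=W_0(1+\phi)$.
Away from $z=0$, the equation becomes $F(\phi,y,\lambda,a\circ\Theta_y)=0$, where
$$
F(\phi,y,\lambda,A):=|z|^{m+2}\Delta_y\big(W_0(1+\phi)\big)+\lambda A(1+\phi)^p.
$$

Write $z=e^{-t}\omega$ with $(t,\omega)\in(0,\infty)\times S^{N-1}$, and fix $q>N$.
Let $Y$ be the uniformly local $L^q$ space on this half-cylinder.
Let $\tilde H$ be the space of uniformly local $W^{2,q}$ functions whose trace at $t=0$ lies in the span of $1,\omega_1,\dots,\omega_N$,
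and let $H\subset\tilde H$ be the subspace of functions with zero trace.
Near $(0,0,\beta,1)$, $F$ is a $C^1$ map from $H\times\R^N\times\R\times L^\infty$ to $Y$, and $F(0,0,\beta,1)=0$.
Its derivative in $\phi$ at this point is
$$
{\cal M}\phi:=|z|^{m+2}\big(\Delta+p\beta|z|^{-2}\big)(W_0\phi)=\phi_{tt}-\nu\phi_t+\Delta_{S^{N-1}}\phi+(\nu+N-2)\phi.
$$

We claim that ${\cal M}:\tilde H\to Y$ is an isomorphism.
On spherical harmonics of degree $j$, its characteristic equation is
$$
\xi^2-\nu\xi+\nu+N-2-j(j+N-2)=0.
$$
For $j=0$ both roots have positive real part, and for $j=1$ the roots are $1$ and $\nu-1$.
These components therefore have a unique bounded solution, obtained by integrating from $t=\infty$.
For $j\ge2$ the constant term is at most $-4$. So the Dirichlet problem has a unique bounded solution,
and its Green function is bounded by $Ce^{-c|t-t'|}$, uniformly in $j$.
This gives a solution that is bounded in $t$ with values in $L^2(S^{N-1})$, and local elliptic estimates place it in $\tilde H$.
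The claim follows.

For $e\in\R^N$ we have $(\Delta+p\beta|z|^{-2})\partial_eW_0=0$ away from the origin.
Hence the derivative of $\Delta_yW_0$ at $y=0$ in the direction $e$ is
$$
-\Delta(\zeta\partial_eW_0)+\zeta\partial_e\Delta W_0=(\Delta+p\beta|z|^{-2})\big((1-\zeta)\partial_eW_0\big).
$$
The derivative of $F$ in $(\phi,y,\lambda)$ is therefore
$$
(\phi,e,l)\mapsto{\cal M}\Big(\phi-m(1-\zeta)\frac{e\cdot z}{|z|^2}+\frac{l}{\nu+N-2}\Big).
$$
This is an isomorphism from $H\times\R^N\times\R$ onto $Y$.
The implicit function theorem gives a continuous family of zeros $(\phi,y,\lambda)(A)$ for $A$ near $1$ in $L^\infty$.
Since $a$ is uniformly continuous, Brouwer's theorem provides a small $y$ with $y=y(a\circ\Theta_y)$.

We obtain a solution $u$ in $B_1\setminus\{y\}$ that vanishes on $\partial B_1$. It satisfies $|\nabla u|\le C|x-y|^{-m-1}$, and
$$
\lambda=\beta+o(1),\qquad1+u=(1+o(1))\,|x-y|^{-m}
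$$
uniformly as $\|a-1\|_\infty\to0$. Thus $u$ is a weak solution in $H^1_0(B_1)$, and it is nonnegative because it is superharmonic.
By \eqref{eq:6.1} and Hardy's inequality, Lemma~\ref{Lemma:6.1} applies. Hence $u=u_a^*$ and $\Sigma(a)=\{y\}$.
$\Box$
\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{Theorem:1.2}~(ii).}
Let $d:={\rm dist}(\cdot,S)$ and $\Omega:=\{d<\delta\}$ with $\delta$ small.
The function $J:=d\Delta d=\frac12\Delta(d^2)-1$ is smooth in $\overline\Omega$, and $J=n-1+O(\delta)$. For $l>0$,
\begin{equation}
\label{eq:6.2}
-\Delta d^{-l}=l(J-l-1)\,d^{-l-2}\quad\mbox{in}\quad\Omega\setminus S.
\end{equation}
Set
$$
u:=(\delta/d)^m-1,\qquad a:=m\delta^{-2}(J-m-1).
$$
Then $a$ is smooth and positive. By \eqref{eq:6.2}, $u\in H^1_0(\Omega)$ is a weak solution of $-\Delta u=af(u)$, and
$$
af'(u)=\big(pm(n-2-m)+O(\delta)\big)\,d^{-2}.
$$
Taking $l=(n-2)/2$ in \eqref{eq:6.2} gives the Hardy inequality (compare \cite{DD1})
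$$
\Big(\frac{(n-2)^2}{4}-C\delta\Big)\int_\Omega\frac{\xi^2}{d^2}\le\int_\Omega|\nabla\xi|^2\quad\mbox{for}\quad\xi\in H^1_0(\Omega).
$$
By \eqref{eq:6.1}, Lemma~\ref{Lemma:6.1} applies for small $\delta$. Hence $u=u_a^*$ and $\Sigma(a)=S$.
$\Box$

\end{document}
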